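\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Atom}{\mathbb{A}}
\newcommand{\lev}{\mathsf{lev}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\CPLS}{\mathrm{CPLS}}
\newcommand{\Reslog}{\mathrm{Res}(\log)}
\newcommand{\RAM}{\mathrm{RAM}}
\newcommand{\Ramsey}{\textnormal{\textsc{Ramsey}}}
\newcommand{\bits}[1]{\{0,1\}^{#1}}

\begin{document}

\title[Counting with two levels of learning]{Counting with Two Levels of Learning\\ and the Finite Ramsey Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two levels of non-monotonic learning are necessary and sufficient for the finite Ramsey theorem, when each learning step has to run in polynomial time. The upper bound comes from a general theorem of bounded arithmetic: inductive upper bounds on the size of sets can be established in $T^2_2$, up to a factor $1+1/\mathrm{polylog}$. It follows that $T^2_2$ proves Ramsey's theorem with essentially the Erd\H os--Szekeres bound, that the Ramsey search problem reduces to coloured polynomial local search, and that the Ramsey formulas have quasi-polynomial $\Reslog$ refutations. The theorem was known to be provable in $T^3_2$ and, relative to an oracle, unprovable in $T^1_2$.
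\end{abstract}

\maketitle

\section*{Introduction}

In the theory of knowledge spaces of Berardi and de'Liguoro \cite{BdL14}, the computational content of a classical proof is a learning strategy. The learner reads a tentative solution from a state of knowledge. As long as this solution is wrong, a realizer supplies a new answer to be entered in the state. Answers are arranged in levels: those of level $0$ are facts, and the others are hypotheses, which answers of lower level can refute. So the number of levels measures how deeply a proof relies on revisable guesses. The algorithm of \cite{BdL14} works with two levels, and Ramsey's theorem is mentioned there as having an interpretation with three. That paper ends by raising the question of the efficiency of the strategies obtained from proofs.

Here we ask how many levels are really needed by the finite Ramsey theorem, and by counting arguments of the same kind. Without a bound on resources the question is void, since a single step could search exhaustively for a solution. We therefore require that on a graph with $N$ vertices each step runs in time polynomial in $\log N$.

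With this requirement the question meets a long-standing one of proof complexity. Buss's theory $T^k_2$ has induction for predicates of the $k$-th level of the polynomial hierarchy. The position of Ramsey's theorem among these theories has been studied since Pudl\'ak's work \cite{Pud91}. For a graph given by an oracle, the theorem is provable in $T^3_2$ and unprovable in $T^1_2$. To our knowledge the case of $T^2_2$ has remained open, together with its two counterparts: whether finding a homogeneous set reduces to coloured polynomial local search ($\CPLS$), and whether the Ramsey formulas have quasi-polynomial refutations in $\Reslog$.

Our main result, Theorem \ref{thm:main}, answers all three questions positively and shows that the number of levels is exactly two. We derive it from a general Counting Theorem (Theorem \ref{thm:counting}). Suppose that sets $Z_y$ are bounded by numbers $W(y)$ through an induction of polylogarithmic depth, in which each set is covered by a few earlier sets and a few points. Then $T^2_2$ proves that $Z_y$ contains no initial interval appreciably longer than $W(y)$, although it has no means of counting the elements of $Z_y$. The sunflower lemma and the weak pigeonhole principle for multiple collisions are further instances.

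\medskip
In \S\ref{sec:example} we recall the classical proof of Ramsey's theorem, which is our running example. In \S\ref{sec:feasible} we define feasible learning strategies and obtain them from proofs in $T^2_2$. In \S\ref{sec:php} we prove a pigeonhole principle for decoders that may be ambiguous. From this we derive in \S\ref{sec:halving} a union bound and a sampling theorem, and in \S\ref{sec:counting} the Counting Theorem. We return to Ramsey's theorem in \S\ref{sec:ramsey}.

\subsection*{Related works}

Layered knowledge structures and interactive realizers are taken from \cite{BdL14}; learning with more than two levels is studied in \cite{BdL13}. The three-level interpretation mentioned above comes from the analysis of the infinite Ramsey theorem by Berardi and Steila \cite{BS14}. Our results concern the finite theorem and do not affect that analysis.

Pudl\'ak \cite{Pud91} proved Ramsey's theorem in bounded arithmetic. Je\v r\'abek \cite{Jer09} proved it in his theory of approximate counting, now called $\mathrm{APC}_2$, which is contained in $T^3_2$. This is the result closest to ours, and the one we improve. Unprovability in $T^1_2$ is due to Chiari and Kraj\'\i\v cek \cite{CK99}. Lower bounds for the width and the size of resolution refutations are in \cite{Kra01} and \cite{Pud12}. Ko\l odziejczyk and Thapen \cite{KT22} introduced the class APPROX of the search problems of $\mathrm{APC}_2$, which contains the Ramsey problem. The search for a weak natural class containing that problem is discussed by Thapen in \cite{Tha24}.

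Several ingredients of our proof are adaptations of known ones. The tree used in \S\ref{sec:php} is that of the proof of the weak pigeonhole principle by Paris, Wilkie and Woods \cite{PWW88}; Maciel, Pitassi and Woods \cite{MPW02} proved that principle in $T^2_2$. What we add is to store witnesses of computations at the leaves, so that the decoder may be ambiguous. Covering a cube by translates of a set is Lautemann's idea \cite{Lau83}. Hashing is the basis of \cite{Jer09}, and sampling by repeated halving is familiar from discrepancy theory \cite{Mat99}. The passage from proofs to strategies in \S\ref{sec:feasible} is a standard use of Herbrand's theorem, close to Avigad's update procedures \cite{Avi02} and to the Inspector--Adversary games of \cite{Tha24}. The lower bound in \S\ref{sec:ramsey} restates the argument of \cite{CK99,Kra01} for learning strategies.

\section{Finding homogeneous sets by learning}\label{sec:example}

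We write $[N]=\{0,\dots,N-1\}$. Let the pairs of distinct elements of $[N]$ be coloured with $0$ and $1$. A set is \emph{$\beta$-homogeneous} if all its pairs have colour $\beta$. Fix $a,b\ge1$, and suppose that
\begin{equation}\label{eq:nohom}
\text{there is no $0$-homogeneous set of size $a$ and no $1$-homogeneous set of size $b$.}
\end{equation}
A \emph{position} is a pair $(R,B)$ of a $0$-homogeneous set $R$ with $|R|<a$ and a $1$-homogeneous set $B$ with $|B|<b$. Let $Z_{R,B}$ be the set of all $x\in[N]\setminus(R\cup B)$ that are joined in colour $0$ to every element of $R$, and in colour $1$ to every element of $B$. With $i=a-|R|$ and $j=b-|B|$, put
\[
W(R,B)=\binom{i+j-2}{i-1}-1 .
\]

\begin{lemma}\label{lem:split}
Assume \eqref{eq:nohom}, and let $x\in Z_{R,B}$. Then $(R\cup\{x\},B)$ and $(R,B\cup\{x\})$ are positions, and
\begin{align*}
Z_{R,B}&\subseteq\{x\}\cup Z_{R\cup\{x\},B}\cup Z_{R,B\cup\{x\}},\\
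W(R,B)&=1+W(R\cup\{x\},B)+W(R,B\cup\{x\}).
\end{align*}
\end{lemma}

\begin{proof}
The sets $R\cup\{x\}$ and $B\cup\{x\}$ are homogeneous in their respective colours, so by \eqref{eq:nohom} they have sizes less than $a$ and $b$. Any other element of $Z_{R,B}$ is joined to $x$ in one of the two colours, which gives the inclusion. The equation is Pascal's rule.
\end{proof}

\begin{theorem}[Erd\H os and Szekeres \cite{ES35}]
If \eqref{eq:nohom} holds then $N<\binom{a+b-2}{a-1}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:split} and induction on $i+j$ we have $|Z_{R,B}|\le W(R,B)$. Moreover $Z_{\emptyset,\emptyset}=[N]$.
\end{proof}

The induction is short, but it speaks of the sizes of sets far too large for the learner to inspect. One can avoid sizes by always splitting at the least element of $Z_{R,B}$. Then every vertex is determined by the sequence of colours leading to it, and if $N$ is large this contradicts the weak pigeonhole principle. Finding least elements takes one level of learning, and the pigeonhole principle takes two more on top of it.

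We shall make no canonical choice of the splitting point. Instead we replace $[N]$ by thinner and thinner samples, each of which keeps one point out of every two consecutive points of the previous one. When the bound $W(R,B)$ doubles we pass to the next sample, so that only short lists are ever counted. For this to work, a single halving must be balanced on all the relevant sets $Z_{R,B}$ at once. A random halving is balanced, by a union bound over the positions, but a union bound is itself a counting argument. We escape this circle because a very crude union bound is enough, and the crude bound has a direct proof.

\section{Feasible learning and bounded arithmetic}\label{sec:feasible}

We recall the notions we need from \cite{BdL14}. A knowledge structure is a countable set $\Atom$ of \emph{answers}, partitioned into \emph{questions}; we write $[x]_\sim$ for the question of the answer $x$. A \emph{state} is a set $X\subseteq\Atom$ with at most one answer to each question. A map from states to a discrete set is \emph{continuous} if each of its values is determined by what the state says about finitely many questions. In a \emph{layered} structure each question has a level, and a continuous valuation $\tr(x,X)$ says whether $x$ is true at $X$, depending only on the part of $X$ of level less than $\lev(x)$. A state $X$ is \emph{sound} if all its answers are true at $X$.

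A \emph{realizer} is a continuous map $r$ from states to finite sets of answers, such that each $x\in r(X)$ is true at $X$ and satisfies $X\cap[x]_\sim=\emptyset$. A \emph{zero} of $r$ is a state with $r(X)=\emptyset$. For a continuous $\alpha$ and a set $P$ of solutions, $r\vdash\alpha:P$ means that $\alpha(X)\in P$ at every sound zero $X$ of $r$.

A \emph{search problem} is a relation $P^E(N,y)$, decidable in polynomial time with an oracle $E$, in which the length of $y$ is polynomially bounded in that of $N$. Numbers are written in binary.

\begin{definition}[Feasible Learning Strategy]
A \emph{feasible strategy with $k$ levels} for a search problem $P$ consists of a knowledge structure with levels $0,\dots,k-1$ and of three machines $\tr,r,\alpha$, such that:
\begin{enumerate}
\item Answers and questions are strings. The question and the level of an answer are computable in polynomial time, and the length of an answer is polynomially bounded in that of its question.
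\item The machines receive $N$, and $\tr$ also receives an answer. They run in polynomial time, querying $E$ and asking a state $X$ for its answers to questions.
\item For all $N$ and $E$, $\tr$ is a layered valuation, $r$ is a realizer, and $r\vdash\alpha:\{y\mid P^E(N,y)\}$.
\end{enumerate}
\end{definition}

The definition bounds the cost of a learning step, and not the number of steps. For $k\le2$ a sound zero is reached by the algorithm of \cite[\S5]{BdL14}.

\begin{example}\label{ex:ramsey}
In the search problem $\Ramsey$ the oracle $E$ colours the pairs of $[N]$, and a solution is a homogeneous set of size $k=\lfloor\frac12\log_2N\rfloor$. The formula $\RAM_N$ says that there is no solution. It has a variable for each pair and two clauses for each $k$-element set, saying that some pair in the set has colour $0$ and that some pair has colour $1$.
\end{example}

We use bounded arithmetic in the presentation of \cite{KT22}. The language has symbols for the polynomial-time functions and relations with oracle $E$, and the base theory is the universal theory $\PV(E)$. A $\Sigma^b_i$ formula consists of at most $i$ alternating blocks of bounded quantifiers, the first existential, followed by an open formula; $\Pi^b_i$ is the dual class. A number is \emph{small} if it is bounded by the length of some number. Small numbers are closed under sums and products, and $2^n$ exists when $n$ is small. The theory $T^i_2(E)$ adds to $\PV(E)$ induction for $\Sigma^b_i$ formulas. The theory $S^i_2(E)$ adds only \emph{length induction} for them, that is, induction up to small numbers.

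We rely on the following published results.
\begin{enumerate}
\item[(F1)] $S^i_2(E)$ proves length induction for $\Pi^b_i$ formulas. $S^1_2(E)$ proves that witnesses for a small number of $\Sigma^b_1$ statements can be collected in a list, and that a non-empty $\Sigma^b_1$ set of numbers below a small bound has a maximum \cite{Bus86}.
\item[(F2)] A $\Sigma^b_3$ formula provable in $S^3_2(E)$ is provable in $T^2_2(E)$ \cite{Bus90}.
\item[(F3)] If $T^2_2(E)$ proves $\forall N\exists y\,P^E(N,y)$, then $P$ is polynomial-time many-one reducible to $\CPLS$ \cite{KST07}.
\item[(F4)] Under the same hypothesis, the CNF in the bits of $E$ saying that $N$ has no solution has a $\Reslog$ refutation of size $2^{(\log N)^{O(1)}}$ \cite{Kra01,ST11}. The lines of this refutation are disjunctions of conjunctions of $(\log N)^{O(1)}$ literals.
\end{enumerate}

\begin{theorem}[From Proofs to Strategies]\label{thm:herbrand}
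If $T^2_2(E)$ proves $\forall N\exists y\,P^E(N,y)$, then $P$ has a feasible strategy with two levels.
\end{theorem}

\begin{proof}
A question of level $0$ is a Boolean circuit $C$ with one output and with oracle gates for $E$. A question of level $1$ is a circuit that may also have gates for the bits of a function $F_0$ on questions of level $0$. An answer is a triple $(i,C,u)$, where $C$ has level $i$ and $u$ is an input string for $C$. A state $X$ determines functions $F_0,F_1$: we let $F_i(C)=u$ if $(i,C,u)\in X$, and let $F_i(C)$ be the all-zero input if there is no such $u$. The answer $(i,C,u)$ is true at $X$ if $C(u)=1$. This valuation is layered and runs in polynomial time.

Extend the language with the polynomial-time machines that query $E,F_0,F_1$. Let $U_0$ consist of all universal sentences that are true for every $E$ and all $F_0,F_1$ sending circuits to input strings. Let $U$ be $U_0$ together with the two universal axioms
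\begin{equation}\label{eq:critical}
C(u)=1\ \rightarrow\ C(F_i(C))=1\qquad\text{for $C$ of level $i$},\quad i=0,1.
\end{equation}

Consider a formula $\exists u<s\,\forall v<t\;\theta(u,v,z)$ of the original language, with $\theta$ open. From $u,z$ we can compute a circuit $C_{u,z}$ of level $0$ that tests $v<t\wedge\neg\theta$ on input $v$. In $U$ the subformula $\forall v<t\;\theta$ is equivalent to $C_{u,z}(F_0(C_{u,z}))=0$. This condition and $u<s$ are tested on input $u$ by a circuit $C'_z$ of level $1$. So the whole formula is equivalent to the open formula $C'_z(F_1(C'_z))=1$. Induction for open formulas holds in $U_0$, since the correctness of binary search is a universal sentence. Therefore $U$ contains $T^2_2(E)$.

It follows that $U_0$ proves that for each $N$ there is either a solution or a triple $(i,C,u)$ violating \eqref{eq:critical}. By Herbrand's theorem finitely many terms suffice to provide one. Evaluating and testing these terms gives a polynomial-time machine $M$ that always outputs a solution or a violating triple.

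Let $\alpha(X)$ be the output of $M$ if it is a solution, and $0$ otherwise. Let $r(X)=\{(i,C,u)\}$ if $M$ outputs the violating triple $(i,C,u)$ and its question is unanswered in $X$, and let $r(X)=\emptyset$ otherwise. A violating triple is true at $X$, so $r$ is a realizer. If $X$ is sound then $C(F_i(C))=1$ for every answered question, so the question of a violating triple is unanswered. Hence at a sound zero $M$ outputs a solution.
\end{proof}

In \S\S\ref{sec:php}--\ref{sec:counting} \emph{we argue in $S^3_2(E)$}. An \emph{NP set}, relation or family is one defined by a $\Sigma^b_1$ formula. Such formulas, as well as polynomial-time functions, may have parameters, and statements about them are schemes. For a rational $m$ bounded by a small number, $|Z|\le m$ means that there is no list of $\lfloor m\rfloor+1$ distinct elements of $Z$. If $Z$ is an NP set this is a $\Pi^b_1$ statement. When it holds, (F1) gives a longest list of distinct elements of $Z$, and this list contains all of $Z$. We can therefore count such sets exactly.

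\section{A pigeonhole principle for ambiguous decoders}\label{sec:php}

The weak pigeonhole principle says that no decoder produces all strings of length $n+1$ from codes of length $n$. We need it for non-deterministic decoders, which may produce many different strings from one code. Such a decoder can of course produce everything, but not unambiguously.

\begin{definition}[Decoders and Names]
Let $n$ be small. A \emph{decoder} is an NP relation $D\subseteq\bits n\times\bits{n+1}$ such that for every $c$ there is a $z$ with $D(c,z)$. We say that $c$ is a \emph{name} of $z$ if $D(c,z')$ implies $z'=z$.
\end{definition}

\begin{theorem}[Existence of Nameless Strings]\label{thm:nameless}
For every decoder, some $z\in\bits{n+1}$ has no name.
\end{theorem}

\begin{proof}
Suppose that every $z$ has a name. A \emph{step} from $c$ consists of a string $c'\in\bits n$, a bit $\beta$ and a witness of $D(c,c'\beta)$; it moves to $c'$ and emits $\beta$. A \emph{run} is a sequence of consecutive steps, and its \emph{output} is the string of the emitted bits. We first observe that
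\begin{equation}\label{eq:store}
\text{for every string $u$ there is a $c$ such that all runs of length $|u|$ from $c$ have output $u$.}
\end{equation}
Indeed any $c$ works for the empty string, and if $c'$ works for $u'$ then a name of $c'\beta$ works for $\beta u'$. So \eqref{eq:store} follows by $\Sigma^b_2$ length induction on the suffixes of $u$.

Next we define three kinds of computation.
\begin{itemize}
\item The \emph{descent} from $c$ along the empty string ends at $c$. A descent from $c$ along $\beta v$ is a run of length $2n$ from $c$, with output $c_0c_1$ where $c_0,c_1\in\bits n$, followed by a descent from $c_\beta$ along $v$.
\item A \emph{reading} of $v\in\bits n$ is a descent from $v$ along $v$, followed by one step. Its \emph{value} is the bit emitted by that step. Fix a small $d$ and a coding of readings by strings of length $d$.
\item A \emph{probe} from $c$ along $v$ is a descent from $c$ along $v$, followed by a run of length $1+d$. Its \emph{result} is the output of that last run.
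\end{itemize}
These objects include the witnesses of their steps, so they are recognized in polynomial time. Since a step is possible from every $c$, by $\Sigma^b_1$ length induction they exist from every starting point, and every run can be prolonged by any small number of steps.

For $|u|\le n$, say that $c$ \emph{fits} $u$ if the following holds for every $v$ with $|uv|=n$:
\begin{quote}
any two probes from $c$ along $v$ have the same result, and the result of any such probe has the form $\beta\rho$, where $\rho$ codes a reading of $uv$ with value $1-\beta$.
\end{quote}
This is a $\Pi^b_1$ condition. Hence the statement ``every $u$ of length $n-i$ is fitted by some $c$'' is $\Pi^b_3$, and we prove it by length induction on $i\le n$.

For $i=0$, take a reading of $u$, with code $\rho$, and let $1-\beta$ be its value. The string $c$ given by \eqref{eq:store} for $\beta\rho$ fits $u$. For the induction step, let $c_0$ fit $u0$ and $c_1$ fit $u1$, and let $c$ be given by \eqref{eq:store} for $c_0c_1$. After its first run, every probe from $c$ along $\beta v$ is a probe from $c_\beta$ along $v$. So $c$ fits $u$.

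Thus some $c$ fits the empty string. Take a probe from $c$ along $c$, with result $\beta\rho$. Then $\rho$ codes a reading of $c$ with value $1-\beta$. Prolonging this reading by $d$ steps gives a second probe from $c$ along $c$, whose result begins with $1-\beta$. The two results differ, which is a contradiction.
\end{proof}

Taking for $D$ the graph of a function, we recover the usual principle: no polynomial-time function maps $\bits n$ onto $\bits{n+1}$.

\section{Coverings and halvings}\label{sec:halving}

If a few sets cover a cube, then one of them is large. We express largeness by saying that few translates of the set cover the cube. For an NP set this is a $\Sigma^b_3$ statement, so it can be carried through a length induction. We write $\oplus$ for bitwise addition modulo $2$.

\begin{lemma}[Two Sets]\label{lem:two}
Let $\Lambda$ be small and $T=2\Lambda+1$. If two NP sets $A_0,A_1$ cover $\bits\Lambda$, then there are a bit $\beta$ and strings $\sigma_0,\dots,\sigma_{T-1}\in\bits\Lambda$ such that
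\[
\forall g\in\bits\Lambda\ \exists i<T.\ \ g\oplus\sigma_i\in A_\beta .
\]
\end{lemma}

\begin{proof}
We define a decoder whose codes and outputs are tuples
\[
c=\bigl(g_0,g_1,(u_i,v_i)_{i<T}\bigr),\qquad z=(\sigma^0_i,\sigma^1_i,\beta_i)_{i<T},
\]
where the $\beta_i$ are bits and all other entries are in $\bits\Lambda$. A code has $2\Lambda T+2\Lambda$ bits and an output has $2\Lambda T+T$, which is one more. Let $D(c,z)$ hold if for every $i<T$
\[
u_i\in A_{\beta_i},\qquad u_i=g_{1-\beta_i}\oplus\sigma_i^{1-\beta_i},\qquad v_i=g_{\beta_i}\oplus\sigma_i^{\beta_i}.
\]
By (F1) this is an NP relation. Given $c$, we can choose bits $\beta_i$ with $u_i\in A_{\beta_i}$ and solve the equations for $\sigma_i^0$ and $\sigma_i^1$. So $D$ is a decoder.

Suppose that the lemma fails, and let $z$ be any output. For each $\beta$ there is a $g_\beta$ such that $g_\beta\oplus\sigma_i^\beta\notin A_\beta$ for all $i<T$. Define $u_i$ and $v_i$ by the two equations, and let $c$ be the resulting code. Then $u_i\notin A_{1-\beta_i}$ for all $i$. So any $z'$ with $D(c,z')$ has the same bits $\beta_i$ as $z$, and the equations give $z'=z$. Thus every $z$ has a name, contrary to Theorem \ref{thm:nameless}.
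\end{proof}

\begin{lemma}[Crude Union Bound]\label{lem:union}
Let $\Lambda$ and $s$ be small and $T=2\Lambda+1$. If an NP family $(A_y)_{y\in\bits s}$ covers $\bits\Lambda$, then there are $y$ and strings $\sigma^k_i\in\bits\Lambda$, for $1\le k\le s$ and $i<T$, such that
\[
\forall g\in\bits\Lambda\ \exists i_1,\dots,i_s<T.\ \ g\oplus\sigma^1_{i_1}\oplus\dots\oplus\sigma^s_{i_s}\in A_y .
\]
\end{lemma}

\begin{proof}
We prove by length induction on $j\le s$ that there are $u\in\bits j$ and strings $\sigma^k_i$, for $1\le k\le j$ and $i<T$, such that
\[
\forall g\ \exists i_1,\dots,i_j<T\ \exists y\text{ extending }u.\ \ g\oplus\sigma^1_{i_1}\oplus\dots\oplus\sigma^j_{i_j}\in A_y .
\]
This statement is $\Sigma^b_3$, and for $j=0$ it is the hypothesis. Assume it for some $j<s$. Let $A'_\beta$ be the set of those $g$ for which $y$ can be chosen to extend $u\beta$. The NP sets $A'_0,A'_1$ cover the cube. Lemma \ref{lem:two} gives a bit $\beta$ and $T$ strings, which we take as the $\sigma^{j+1}_i$. The statement then holds for $j+1$, with $u\beta$ in place of $u$.
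\end{proof}

In terms of density the lemma yields $T^{-s}$, where the true union bound yields $2^{-s}$. This loss will be harmless, because we apply the lemma to events of much smaller probability.

For the rest of the section fix a small $p\ge128$, and put
\[
Q=2p^8,\qquad \Lambda=Q^2,\qquad T=2\Lambda+1=8p^{16}+1\le2^{p-1}.
\]
We view $g\in\bits\Lambda$ as a table of bits $g(q,x)$, for $1\le q\le Q$ and $0\le x<Q$.

\begin{definition}[Halving]
For $g\in\bits\Lambda$ and $Z\subseteq[2^p]$, put
\[
h_g(x)=\bigoplus_{q=1}^{Q}g(q,\,x\bmod q),\qquad Z/g=\{x\mid 2x+h_g(x)\in Z\}.
\]
\end{definition}

So $g$ keeps one point of each pair $\{2x,2x+1\}$ and renames it $x$. The map $Z\mapsto Z/g$ preserves inclusions and unions, and it sends a singleton to a set with at most one element. If $[N]\subseteq Z$ then $[\lfloor N/2\rfloor]\subseteq Z/g$. Note also that $h_{g\oplus\sigma}(x)=h_g(x)\oplus h_\sigma(x)$.

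The next two lemmas are familiar facts. We include proofs in order to show that they need only polynomial-time calculations and length induction.

\begin{lemma}[Interpolation]\label{lem:interp}
Let $x_1,\dots,x_v<2^p$ be distinct, with $v\le p^7$. For all bits $e_1,\dots,e_v$ there is a $g$ such that $h_g(x_i)=e_i$ for every $i$.
\end{lemma}

\begin{proof}
Put $n=p^8$. By length induction on $k$ one has
\[
\sum_{l=0}^{k}(-1)^l\binom kl\frac1{t+l}=\frac{k!}{t(t+1)\cdots(t+k)}\qquad\text{for }1\le t\le 2n-k .
\]
For $k=t=n$ the right side is $1/\bigl(n\binom{2n}n\bigr)$. Hence a positive integer divisible by all of $1,\dots,2n$ is at least $\binom{2n}n\ge2^n$ (this argument is from \cite{Nai82}).

For each $i$ the product of the numbers $|x_i-x_j|$, for $j\ne i$, is positive and less than $2^n$. So some $q_i\le Q$ does not divide it. The entry $(q_i,x_i\bmod q_i)$ of the table is then used by $h_g(x_i)$ and by no other $h_g(x_j)$. Set this entry to $e_i$ for each $i$, and set all remaining entries to $0$.
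\end{proof}

\begin{lemma}[Biased Words]\label{lem:biased}
Let $p^4\le m\le p^7$ and $v\le m$. Call a word in $\bits v$ \emph{biased} if its zeros outnumber its ones by more than $2m/p$. There are a number $J\le2^{v-p^2+1}$ and a polynomial-time map from $[J]$ onto the biased words.
\end{lemma}

\begin{proof}
Pascal's rule gives, one bit at a time, a polynomial-time enumeration of the words with $i$ ones by the numbers below $\binom vi$. So we can take for $J$ the sum of $\binom vi$ over all $i$ with $v-2i>2m/p$.

Let $\eta=1/p$. Bernoulli's inequality gives $(1+\eta)^p\ge2$ and $(1-\eta^2)^p\ge1-\eta$, and we also have $1-\eta\ge(1+\eta)^{-2}$. Each $i$ in the sum is at most $m/2$, so that
\[
v-2i-2\lceil i/p\rceil\ >\ \frac{2m}p-\frac mp-2\ \ge\ p(p^2-1).
\]
Therefore
\[
(1+\eta)^{v-i}(1-\eta)^i=(1+\eta)^{v-2i}(1-\eta^2)^i\ \ge\ (1+\eta)^{v-2i-2\lceil i/p\rceil}\ \ge\ 2^{p^2-1}.
\]
By the binomial theorem $\sum_{i\le v}\binom vi(1+\eta)^{v-i}(1-\eta)^i=2^v$. Hence $2^{p^2-1}J\le2^v$.
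\end{proof}

\begin{theorem}[Simultaneous Halving]\label{thm:halving}
Let $(Z_y)_{y<2^p}$ be an NP family of subsets of $[2^p]$, and let $m(y)$ be a polynomial-time function with rational values. Suppose that $p^4\le m(y)\le p^7$ and $|Z_y|\le m(y)$ for all $y$. Then there is a $g\in\bits\Lambda$ such that
\[
|Z_y/g|\le\Bigl(\frac12+\frac1p\Bigr)m(y)\qquad\text{for all }y<2^p .
\]
\end{theorem}

\begin{proof}
Let $A_y$ be the set of all $g$ that violate the inequality for $y$. This is an NP family, since a violation is witnessed by a list of elements of $Z_y/g$ with their witnesses. Suppose that it covers $\bits\Lambda$. Lemma \ref{lem:union}, with $s=p$, gives an index $y$ and a polynomial-time map $\iota\mapsto\sigma(\iota)$ on $[T^p]$ such that
\begin{equation}\label{eq:cover}
\forall g\ \exists\iota<T^p.\ \ g\oplus\sigma(\iota)\in A_y .
\end{equation}

Now that $y$ is fixed, put $m=m(y)$ and list the elements of $Z_y$. Let $x_1,\dots,x_v$ be the numbers $x$ for which exactly one of $2x,2x+1$ is in $Z_y$, and let $2x_i+c_i$ be that element. Then $v\le m$. Define a word $e(g)\in\bits v$ by
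\[
e(g)_i=h_g(x_i)\oplus c_i .
\]
A pair contained in $Z_y$ contributes exactly one element to $Z_y/g$, and $x_i\in Z_y/g$ if and only if $e(g)_i=0$. So $2|Z_y/g|-|Z_y|$ is the number of zeros of $e(g)$ minus the number of its ones. In particular $e(g)$ is biased whenever $g\in A_y$. Since $A_y$ is not empty by \eqref{eq:cover}, we have $v\ge1$.

By Lemma \ref{lem:interp} every word in $\bits v$ is $e(g)$ for some $g$. Taking $\iota$ as in \eqref{eq:cover}, we can write it as
\[
e(g)=e\bigl(g\oplus\sigma(\iota)\bigr)\oplus\bigl(h_{\sigma(\iota)}(x_1),\dots,h_{\sigma(\iota)}(x_v)\bigr),
\]
where the first summand is biased. So every word is computable in polynomial time from some $\iota<T^p$ and the number of a biased word in the enumeration of Lemma \ref{lem:biased}. The lists of the $x_i$ and of the $\sigma^k_i$ are fixed parameters of this computation. But
\[
T^pJ\ \le\ 2^{p(p-1)}\cdot2^{v-p^2+1}\ \le\ 2^{v-1}.
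\]
We obtain a polynomial-time map from $\bits{v-1}$ onto $\bits v$, contrary to Theorem \ref{thm:nameless}.
\end{proof}

\section{Counting schemes}\label{sec:counting}

We now isolate the form of the argument in \S\ref{sec:example}.

\begin{definition}[Counting Scheme]\label{def:scheme}
Let $\ell\ge1$ be small. A \emph{counting scheme} of size $\ell$ consists of an NP family $(Z_y)_{y<2^\ell}$ of subsets of $[2^\ell]$ and of two polynomial-time functions with natural values, the \emph{weight} $W(y)<2^\ell$ and the \emph{rank} $\rk(y)<\ell$. We require that for every $y$ there are indices $y_1,\dots,y_s$ of smaller rank and points $x_1,\dots,x_t$, with $s+t\le\ell$, such that
\[
Z_y\subseteq Z_{y_1}\cup\dots\cup Z_{y_s}\cup\{x_1,\dots,x_t\}
\qquad\text{and}\qquad
W(y_1)+\dots+W(y_s)+t\le W(y).
\]
\end{definition}

Either list may be empty. The decomposition of $Z_y$ need not be unique, and we do not assume any way of computing it.

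\begin{example}\label{ex:scheme}
Assume \eqref{eq:nohom}, with $a,b$ small and the colouring given by $E$. If $y$ codes a position $(R,B)$, take the set $Z_{R,B}$, the weight $W(R,B)$ and the rank $a+b-|R|-|B|$. For any other $y$ take the empty set, with weight and rank $0$. An empty set is decomposed by the empty lists, and a non-empty one by Lemma \ref{lem:split}. This is a counting scheme of size $\ell$, for any $\ell$ exceeding a fixed polynomial in $a$, $b$ and the length of $N$.
\end{example}

\begin{theorem}[Counting Theorem]\label{thm:counting}
The theory $S^3_2(E)$ proves that in every counting scheme of size $\ell$,
\[
[N]\subseteq Z_y\quad\text{implies}\quad N\le\Bigl(1+\frac1\ell\Bigr)W(y).
\]
If the family $(Z_y)$ is decidable in polynomial time, then this is provable in $T^2_2(E)$.
\end{theorem}

\begin{proof}
Let $p=128\ell^2$. For $j\le\ell$ put
\[
w_j(y)=\frac{W(y)}{2^j},\qquad \gamma_j=1+\frac{5j}p ,
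\]
and note that $\gamma_j+1/p\le1+1/\ell\le2$. Given tables $g_1,\dots,g_j$, write $Z^j_y$ for $Z_y/g_1/\cdots/g_j$. This is the inverse image of $Z_y$ under a function computable in polynomial time from the tables, so it is an NP set, uniformly in $j$, $y$ and the tables. We prove by length induction on $j\le\ell$ the following $\Sigma^b_2$ statement: there are $g_1,\dots,g_j$ such that
\begin{equation}\label{eq:inv}
w_j(y)\le p^6\quad\text{implies}\quad|Z^j_y|\le\gamma_jw_j(y)+p^4,\qquad\text{for all }y.
\end{equation}

For $j=0$, a $\Pi^b_1$ length induction on the rank shows that
\begin{equation}\label{eq:base}
W(y)\le p^6\quad\text{implies}\quad|Z_y|\le W(y),
\end{equation}
which is stronger than \eqref{eq:inv}.

Assume \eqref{eq:inv} for some $j<\ell$. We first extend it to weights twice as large, with a larger error:
\begin{equation}\label{eq:double}
w_j(y)\le2p^6\quad\text{implies}\quad|Z^j_y|\le\gamma_jw_j(y)+(\rk(y)+1)\,\ell p^4 .
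\end{equation}
This is again proved by $\Pi^b_1$ length induction on the rank. Decompose $Z_y$ as in Definition \ref{def:scheme}. Then $Z^j_y$ is covered by the sets $Z^j_{y_i}$ and at most $t$ points. The numbers $w_j(y_i)$ have sum at most $w_j(y)\le2p^6$, so at most one of them exceeds $p^6$. To that one we apply the induction hypothesis on the rank, and its error term is at most $\rk(y)\,\ell p^4$. To the others we apply \eqref{eq:inv}. Their error terms and the $t$ points add up to at most $\ell p^4$. This proves \eqref{eq:double}.

If $p^6<w_j(y)\le2p^6$, the error term in \eqref{eq:double} is at most $\ell^2p^4\le p^5\le w_j(y)/p$. Combining this with \eqref{eq:inv}, for every $y$ with $w_j(y)\le2p^6$ we have
\[
|Z^j_y|\le m(y),\qquad\text{where}\quad m(y)=\Bigl(\gamma_j+\frac1p\Bigr)w_j(y)+p^4 .
\]
Here $p^4\le m(y)\le p^7$. Apply Theorem \ref{thm:halving} to these sets, giving every other index below $2^p$ the empty set and the bound $p^4$. Let $g_{j+1}$ be the resulting table. If $w_{j+1}(y)\le p^6$ then $w_j(y)\le2p^6$, and so
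\[
|Z^{j+1}_y|\ \le\ \Bigl(\frac12+\frac1p\Bigr)m(y)\ \le\ \Bigl(1+\frac2p\Bigr)\Bigl(\gamma_j+\frac1p\Bigr)w_{j+1}(y)+p^4\ \le\ \gamma_{j+1}w_{j+1}(y)+p^4 .
\]
This completes the induction on $j$.

Now suppose that $[N]\subseteq Z_y$. If $W(y)\le p^6$, then $N\le W(y)$ by \eqref{eq:base}. Otherwise choose $j\le\ell$ with $p^6/2<w_j(y)\le p^6$. Since $[\lfloor N/2^j\rfloor]\subseteq Z^j_y$, from \eqref{eq:inv} we get
\[
\frac N{2^j}\ \le\ \gamma_jw_j(y)+p^4+1\ \le\ \Bigl(\gamma_j+\frac1p\Bigr)w_j(y)\ \le\ \Bigl(1+\frac1\ell\Bigr)w_j(y).
\]
Multiplying by $2^j$ gives the claim.

Finally, if the family is decidable in polynomial time, then the requirement in Definition \ref{def:scheme} is $\Pi^b_3$ and the inclusion $[N]\subseteq Z_y$ is $\Pi^b_1$. So the statement we have proved is $\Sigma^b_3$, and (F2) applies.
\end{proof}

Before returning to the running example we give two other instances. Recall that distinct sets form a \emph{sunflower} if all their pairwise intersections are equal. The second statement below is the lemma of Erd\H os and Rado \cite{ER60}, with a slightly larger bound.

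\begin{corollary}\label{cor:more}
The theory $T^2_2(E)$ proves the following, for all small $e,k\ge1$ and $t\ge2$.
\begin{enumerate}
\item If $f:[N]\to[M]$ is a polynomial-time function and $N>(1+1/e)(t-1)M$, then $f$ takes the same value at $t$ distinct points.
\item If $(F_x)_{x<N}$ is a polynomial-time sequence of $k$-element sets and $N>(1+1/e)\,k!\,(t-1)^k$, then two of the sets are equal or $t$ of them form a sunflower.
\end{enumerate}
\end{corollary}

\begin{proof}
In each case we assume that the conclusion fails and describe a counting scheme, whose size $\ell\ge e$ is taken large enough. Theorem \ref{thm:counting} then contradicts the bound on $N$.

(1) The indices are the dyadic intervals $I$ contained in $[2^n]$, where $M\le 2^n$. Put $Z_I=f^{-1}(I)$, $W(I)=(t-1)|I\cap[M]|$ and $\rk(I)=\log_2|I|$. If $I$ is a singleton we list $Z_I$, and otherwise we split $I$ into its two halves. The interval $[2^n]$ has the set $[N]$ and the weight $(t-1)M$.

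(2) The indices are the sets $S$ with at most $k$ elements. With $d=k-|S|$, put $Z_S=\{x<N\mid S\subseteq F_x\}$, $W(S)=d!\,(t-1)^d$ and $\rk(S)=d$. If $d=0$ then $Z_S$ has at most one element. Otherwise use (F1) to take a longest list of elements $x\in Z_S$ such that the sets $F_x\setminus S$ are pairwise disjoint. It has at most $t-1$ members, so the union $V$ of these sets has at most $d(t-1)$ elements. By maximality $Z_S$ is covered by the sets $Z_{S\cup\{u\}}$ for $u\in V$, and their weights add up to at most $W(S)$. Finally $Z_\emptyset=[N]$.
\end{proof}

Some loss in Theorem \ref{thm:counting} is unavoidable. Without the factor $1+1/\ell$, the scheme in (1) would prove the exact pigeonhole principle, which is provable in no $T^i_2(E)$ \cite{KPW95,PBI93}.

\section{The number of levels of Ramsey's theorem}\label{sec:ramsey}

We first check that monotonic learning is not enough.

\begin{lemma}\label{lem:one}
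The problem $\Ramsey$ has no feasible strategy with one level.
\end{lemma}

\begin{proof}
Suppose that $\tr,r,\alpha$ form such a strategy, and let $N=4^k$ with $k$ large. With only one level $\tr(x,X)$ does not depend on $X$, so we run it on the empty state and write $\tr(x)$. Let $w=k^{O(1)}$ bound the running times of $r$ and $\alpha$, and that of $\tr$ on the answers to any question that they ask or propose to answer.

By Erd\H os' bound \cite{Erd47} there is a colouring $H$ of the pairs of $[\lfloor2^{k/2}\rfloor]$ with no homogeneous set of size $k$. A \emph{condition} is a partial injection from $[N]$ to the vertices of $H$. It fixes $E$ on the pairs within its domain, by copying $H$. On arguments that do not code pairs of $[N]$ we let $E$ be $0$.

We simulate $\alpha$ and then $r$, building a condition and a finite state $X$, both initially empty. When the colour of a pair is queried, we extend the condition to its two vertices. When a question is asked for the first time, we look for an answer $x$ to it and an extension of the condition by at most $2w$ vertices that fixes an accepting computation of $\tr(x)$. If they exist, we adopt the extension and put $x$ in $X$. If not, we leave the question unanswered for good.

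If $r$ returns a non-empty set, we choose an element $x_0$ of it. We treat its question in the same way, unless it has already been treated, and then extend the condition to fix the computation of $\tr(x_0)$. Finally, if $\alpha$ returned a set of $k$ vertices, we extend the condition to them. We have used $O(w^2+k)$ vertices, so for large $k$ all these extensions are possible.

Let $E$ be any colouring that agrees with the final condition. Then $X$ is sound, and the simulated computations are the actual ones on $E$ and $X$. Suppose that $x_0$ was chosen. Since $r$ is a realizer, $x_0$ is true and its question is unanswered. But the computation of $\tr(x_0)$ involves at most $2w$ vertices, and the final condition on these vertices was an admissible extension when that question was treated. So the question would have been answered.

Hence $X$ is a sound zero of $r$, and $\alpha(X)$ is a homogeneous set of size $k$. The condition maps it to a homogeneous set of the same size in $H$, which is a contradiction.
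\end{proof}

\begin{theorem}[Ramsey's Theorem at the Second Level]\label{thm:main}
\leavevmode
\begin{enumerate}
\item The theory $T^2_2(E)$ proves that, for all small $a,b,e\ge1$ and all
\[
N\ge\Bigl(1+\frac1e\Bigr)\binom{a+b-2}{a-1},
\]
the colouring $E$ of the pairs of $[N]$ has a $0$-homogeneous set of size $a$ or a $1$-homogeneous set of size $b$. In particular it proves that $\Ramsey$ always has a solution.
\item The least number of levels of a feasible learning strategy for $\Ramsey$ is two.
\item $\Ramsey$ is polynomial-time many-one reducible to $\CPLS$.
\item The formulas $\RAM_N$ have $\Reslog$ refutations of size $2^{(\log N)^{O(1)}}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Argue in $T^2_2(E)$ and assume \eqref{eq:nohom}. Take the scheme of Example \ref{ex:scheme}, with size $\ell\ge e$. Its sets are decidable in polynomial time and $Z_{\emptyset,\emptyset}=[N]$. So Theorem \ref{thm:counting} gives
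\[
N\le\Bigl(1+\frac1e\Bigr)\Bigl(\binom{a+b-2}{a-1}-1\Bigr),
\]
contrary to the hypothesis on $N$. For the last assertion let $k=\lfloor\frac12\log_2N\rfloor$. The case $k=0$ is trivial. Otherwise take $a=b=k$ and $e=1$, and use $2\binom{2k-2}{k-1}\le4^k\le N$.

Part (2) follows from (1), Theorem \ref{thm:herbrand} and Lemma \ref{lem:one}. Parts (3) and (4) follow from (1) by (F3) and (F4).
\end{proof}

The theory in (1) cannot be lowered to $T^1_2(E)$ \cite{CK99}, and the proof system in (4) cannot be replaced by resolution \cite{Pud12}. By Theorem \ref{thm:herbrand}, (F3) and (F4), the two principles of Corollary \ref{cor:more} also have two-level strategies, reductions to $\CPLS$ and quasi-polynomial $\Reslog$ refutations.

\section{Concluding remarks and further work}

We have shown that facts, together with a single level of revisable hypotheses, support the inductive counting behind the theorems of Ramsey and of Erd\H os and Rado, with learning steps that take polynomial time. These theorems are therefore within the reach of the two-level algorithm of \cite{BdL14}. On the side of bounded arithmetic, $T^2_2(E)$ is the first of the theories $T^k_2(E)$ to prove Ramsey's theorem.

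We have not shown that all of $\mathrm{APC}_2$ is contained in $T^2_2$, nor that every problem in APPROX reduces to $\CPLS$. Theorem \ref{thm:nameless} needs a decoder that is defined on every code, and Theorem \ref{thm:halving} needs a family all of whose members are known to be small. Arguments that bound sets from below, such as the usual proof that every tournament has a dominating set of logarithmic size, are not instances of Definition \ref{def:scheme}. Finally, we have made no attempt to minimize the exponents, and it would be interesting to know how narrow the conjunctions in a short refutation of $\RAM_N$ can be.

\end{document}
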